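\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathrm{ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Optimal control in the coarse classification]{The optimal control in the coarse classification of ultra-metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two homogeneous proper ultra-metric spaces admit a coarse equivalence enlarging balls of volume $t$ to volume $O(t\varphi(t))$ if and only if $\sum_n1/\varphi(2^n)<\infty$. The series test is exact already for the anti-Cantor sets $2^{<\w}$ and $3^{<\w}$. For homogeneous ultra-metric spaces of arbitrary entropy we decide which sequences of scales can be matched by a coarse equivalence; this classifies such spaces up to quasi-isometry. Finally, we show that without homogeneity the coarse equivalence of ultra-metric spaces of bounded geometry is a complete analytic equivalence relation.
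\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In this paper we find the optimal quantitative form of the coarse classification of homogeneous ultra-metric spaces, and determine the complexity of the classification problem when homogeneity is dropped.

We start with the terminology, which mostly follows \cite{BZ1}. All spaces are non-empty, and $B_r(x)$ denotes the closed $r$-ball centered at $x$. A metric space is {\em homogeneous} if its isometry group is transitive, and {\em proper} if it is unbounded and its closed balls are compact. A {\em multi-map} $\Phi:X\Ra Y$ is a subset of $X\times Y$. Its {\em oscillation} is the function
$$\w_\Phi(r)=\sup\{\diam\Phi(A):A\subset X,\ \diam A\le r\}.$$
It is an {\em asymorphism} if $\Phi(X)=Y$, $\Phi^{-1}(Y)=X$, and both $\w_\Phi$ and $\w_{\Phi^{-1}}$ are finite. Two spaces are coarsely equivalent exactly when there is an asymorphism between them \cite[Proposition 2]{BZ1}.

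For an ultra-metric space $X$ and $0\le\e\le\delta$, let $\Ent_\e^\delta(X)$ and $\ent_\e^\delta(X)$ be the supremum and the minimum of the number of $\e$-balls in a $\delta$-ball. The {\em sharp entropies} of $X$ are the cardinals
$$\Ent^\sharp(X)=\min_\e\sup_\delta\big(\Ent_\e^\delta(X)\big)^+,\qquad
\ent^\sharp(X)=\min_\e\sup_\delta\big(\ent_\e^\delta(X)\big)^+.$$
Both equal $\aleph_0$ for each homogeneous proper ultra-metric space. The model examples are the spaces $p^{<\w}$ of finitely supported sequences in $\{0,\dots,p-1\}$, $p\ge2$, with the ultrametric $d_p(x,y)=\max\{p^n:x_n\ne y_n\}$. The space $2^{<\w}$ is the {\em anti-Cantor set}.

Banakh and Zarichnyy \cite{BZ1} proved that $\Ent^\sharp$ is a complete coarse invariant of homogeneous ultra-metric spaces. In particular, $2^{<\w}$ and $3^{<\w}$ are coarsely equivalent. Homogeneity was later weakened to the equality $\ent^\sharp=\Ent^\sharp$, in \cite{BZ2} for the value $\aleph_0$ and by Banakh and Repov\v s \cite{BR} in general; see \cite{BPRS} for an extension to balleans. These theorems do not say how large the oscillation must be, and they do not classify the spaces with $\ent^\sharp<\Ent^\sharp$. We treat both questions.

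Let $X,Y$ be ultra-metric spaces whose sharp entropies all equal $\aleph_0$. Fix any $\e\ge0$ for which the {\em volumes}
$$V_X(r)=\Ent_\e^r(X),\qquad v_X(r)=\ent_\e^r(X)\qquad(r\ge\e),$$
and likewise $V_Y,v_Y$, are finite. These functions tend to infinity. If the spaces are homogeneous, then counting shows that $\w_\Phi(r)\le s$ forces $V_X(r)\le Cv_Y(s)$, where $C$ depends only on the asymorphism $\Phi$. We measure the excess over this trivial bound.

\begin{definition}
Let $\varphi:[1,\infty)\to[1,\infty)$ be non-decreasing. An asymorphism $\Phi:X\Ra Y$ is {\em $\varphi$-controlled} if there is a constant $C$ such that for all $r,s\ge\e$
$$v_Y(s)\ge C\,V_X(r)\,\varphi(V_X(r))\quad\mbox{implies}\quad\w_\Phi(r)\le s,$$
and the same holds for $\Phi^{-1}$ with $X$ and $Y$ interchanged.
\end{definition}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $p,q\ge2$ be integers with $\log p/\log q$ irrational. For a non-decreasing function $\varphi:[1,\infty)\to[1,\infty)$ the following conditions are equivalent:
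\begin{enumerate}
\item $\sum_{n}1/\varphi(2^n)<\infty$;
\item any two ultra-metric spaces with $\ent^\sharp=\Ent^\sharp=\aleph_0$ admit a $\varphi$-controlled asymorphism;
\item any two homogeneous proper ultra-metric spaces admit a $\varphi$-controlled asymorphism;
\item $p^{<\w}$ and $q^{<\w}$ admit a $\varphi$-controlled asymorphism.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{log}
An asymorphism $\Phi:2^{<\w}\Ra3^{<\w}$ with
$$\w_\Phi(r)+\w_{\Phi^{-1}}(r)=O\big(r\log r\,(\log\log r)^\gamma\big)\qquad(r\to\infty)$$
exists if and only if $\gamma>1$.
\end{corollary}

The closest quantitative results known to us concern compact spaces. Falconer and Marsh \cite{FM} showed that the binary and ternary Cantor sets of the same dimension are not bi-Lipschitz equivalent. They are equivalent with distortion $r^{o(1)}$ by a theorem of Xi \cite{Xi}, which was extended to a large class of fractals in \cite{LLWX}. Theorem~\ref{main} locates, on the large scale, the exact threshold between these two kinds of behavior.

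Our second theorem treats each individual pair of homogeneous spaces, of any entropy. A {\em scale} is a sequence $\vec r=(r_n)_{n\in\w}$ of non-negative reals with $r_n\le r_{n+2}$ and $r_n\to\infty$. An asymorphism $\Phi:X\Ra Y$ is an {\em $\vec r$-asymorphism} if $\w_\Phi(r_n)\le r_{n+1}$ for even $n$ and $\w_{\Phi^{-1}}(r_n)\le r_{n+1}$ for odd $n$. Every asymorphism has this property for some scale. For $n\ge1$ put
$$K_n=\begin{cases}\Ent_{r_{n-1}}^{r_{n+1}}(X)&\mbox{if $n$ is odd,}\\[2pt] \Ent_{r_{n-1}}^{r_{n+1}}(Y)&\mbox{if $n$ is even.}\end{cases}$$
Let $a_1=1$, $b_1=K_1$ and, as long as $a_n\le b_n$, define the cardinals
$$a_{n+1}=\min\{d:d\cdot b_n\ge K_n\},\qquad b_{n+1}=\max\{d:d\cdot a_n\le K_n\}.$$
For finite numbers these are $\lceil K_n/b_n\rceil$ and $\lfloor K_n/a_n\rfloor$.

\begin{theorem}\label{scale}
Two homogeneous ultra-metric spaces admit an $\vec r$-asymorphism if and only if $a_n\le b_n$ for all $n\ge1$. If all $K_n$ are infinite, this happens if and only if $K_n\le\max\{K_{n-1},K_{n+1}\}$ for all $n\ge2$.
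\end{theorem}

Theorems~\ref{main} and \ref{scale} contain the classification of \cite{BZ1}. Indeed, if $\Ent^\sharp(X)=\Ent^\sharp(Y)>\aleph_0$, then we can take $r_0=r_1$ so large that all $K_n$ are below this cardinal, and choose the further $r_n$ inductively so that $\aleph_0\le K_1\le K_2\le\cdots$. We also obtain a finer classification.

\begin{corollary}\label{qi}
Two homogeneous ultra-metric spaces $X,Y$ are quasi-isometric if and only if for some $\lambda>1$ the scale $r_n=\lambda^{n+1}$ satisfies $a_n\le b_n$ for all $n$. If $\Ent_r^{2r}(X)$ and $\Ent_r^{2r}(Y)$ are bounded by an integer for large $r$, then this happens if and only if for some $\lambda>1$ there are positive integers $d_n$ with $K_n=d_nd_{n+1}$ for all large $n$.
\end{corollary}

It remains to ask whether further invariants classify all ultra-metric spaces. The answer is negative in the strongest descriptive sense. An analytic equivalence relation is {\em complete} if every analytic equivalence relation is Borel reducible to it.

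\begin{theorem}\label{wild}
On the subsets of the anti-Cantor set, the coarse equivalence and the bijective coarse equivalence are complete analytic equivalence relations. The reductions can be chosen to take values among the spaces with $\ent^\sharp=2$ and $\Ent^\sharp=\aleph_0$.
\end{theorem}

By \cite{KL}, a complete analytic equivalence relation is not Borel reducible to the orbit relation of a Polish group action. So these spaces have no Borel classification by countable structures. Theorem~\ref{wild} is an asymptotic counterpart of the theorem of Ferenczi, Louveau and Rosendal \cite{FLR} on uniform homeomorphism of Polish metric spaces, and uses their completeness method.

\section{Cells and tiles}\label{s:cells}

In this section $M=10^6$, and $X$ is an ultra-metric space such that $V(r)=\max_x|B_r(x)|$ is finite for all $r$ and $v(r)=\min_x|B_r(x)|$ tends to infinity. First we replace the balls of $X$ by a tower of sets of almost equal sizes.

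\begin{lemma}\label{cells}
For every $k\in\w$ there is a partition of $X$ into sets, called $k$-cells, such that
\begin{enumerate}
\item each $k$-cell $D$ lies in a $(k+1)$-cell and $M^k\le|D|\le4M^k$;
\item if $V(r)\le M^k$, then each $r$-ball lies in a $k$-cell;
\item if $v(s)>M^k$, then each $k$-cell lies in an $s$-ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Ordering successively larger balls around a point $x_0$, enumerate $X=\{x_n:n\in\w\}$ so that every ball is an interval. Define the {\em height} of $n\ge1$ by $h(n)=\dist(x_{n-1},x_n)$, and put $h(0)=\infty$. The set $H_r=\{n:h(n)>r\}$ consists of the first indices of the $r$-balls, so its consecutive elements differ by at least $v(r)$ and at most $V(r)$. Let
$$G_k=\bigcap\{H_r:V(r)\le M^k\}.$$
The sets $H_r$ are nested, so $G_k$ meets each block of $M^k$ consecutive elements of $\w$. Also $G_{k+1}\subset G_k$, and $H_s\subset G_k$ whenever $v(s)>M^k$.

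Starting with $\Gamma_0=\w$, we construct sets $\Gamma_k\subset\Gamma_{k-1}\cap G_k$ such that
\begin{itemize}
\item[(a)] distinct points of $\Gamma_k$ differ by at least $M^k$;
\item[(b)] each $n\in\Gamma_{k-1}\cap G_k$ differs by less than $M^k$ from a point of $\Gamma_k$ of height $\ge h(n)$;
\item[(c)] $H_s\subset\Gamma_k$ whenever $v(s)>M^k$.
\end{itemize}
Given $\Gamma_{k-1}$, take $R$ with $v(R)>M^k$ and put into $\Gamma_k$ the set $H_R\subset\Gamma_{k-1}\cap G_k$. In each of its finite gaps, examine the points of $\Gamma_{k-1}\cap G_k$ in the order of non-increasing height. Keep a point if it differs by at least $M^k$ from the ends of the gap and from the points of the gap kept before. This gives (a) and (b). If $v(s)>M^k$, then $H_s\subset\Gamma_{k-1}\cap G_k$ and the points of $H_s$ differ by more than $M^k$. So (b) implies (c).

Let $n\in G_k$. Every point of height $\ge h(n)$ belongs to $G_k\subset\dots\subset G_1$. Applying (b) $k$ times, we find a point of $\Gamma_k$ within $M+\dots+M^k<\frac32M^k$ of $n$. Hence consecutive points $\gamma<\gamma'$ of $\Gamma_k$ differ by at most $4M^k$. Take the sets $\{x_n:\gamma\le n<\gamma'\}$ as the $k$-cells. Item (2) follows from $\Gamma_k\subset G_k$, and item (3) from (c).
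\end{proof}

Fix such partitions. We shall have to cut a cell in a prescribed proportion with high precision, while keeping its intersections with all smaller cells either empty or large.

\begin{definition}
For $k\in\{0,1\}$ a {\em $k$-tile} is a $k$-cell. For $k\ge2$ a {\em $k$-tile} is a subset $T$ of a $k$-cell such that $|T|\ge M^k/20$, all non-empty intersections of $T$ with $(k-2)$-cells are $(k-2)$-tiles, and all but at most two of these intersections are $(k-2)$-cells.
\end{definition}

Every $k$-cell is a $k$-tile. The next lemma is the crucial step of the construction.

\begin{lemma}\label{cut}
Let $0\le m\le k-2$, where $k-m$ is even. Let $T$ be a $k$-tile and $|T|=t_1+\dots+t_n$ for some reals $t_i\ge M^{k-1}/1000$. Then $T$ has a partition $T_1,\dots,T_n$ such that
\begin{enumerate}
\item $\big|\sum_{j\le i}|T_j|-\sum_{j\le i}t_j\big|\le4M^m$ for all $i\le n$;
\item each non-empty intersection of a set $T_i$ with a $(k-2)$-cell is a $(k-2)$-tile, and at most $2(n-1)$ of the $(k-2)$-cells meet more than one $T_i$;
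\item no $m$-cell meets more than one $T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k-m$. List the non-empty intersections of $T$ with $(k-2)$-cells, starting with those that are not cells. Represent them by consecutive intervals filling $[0,|T|]$, the length of each interval being the cardinality of the set. All lengths are at most $4M^{k-2}$. The points $s_i=t_1+\dots+t_i$, $1\le i<n$, lie at distance at least $1000M^{k-2}$ from each other and from $0$ and $|T|$.

If $m=k-2$, move each $s_i$ to the nearest end-point of an interval and cut the list there.

Let $m\le k-4$. For each $i$ consider the two intervals adjacent to the end-point nearest to $s_i$. They represent cells $D,D'$, and these pairs of cells are disjoint for distinct $i$. The point $s_i$ divides the union of the two intervals into parts of length at least $M^{k-2}/2$. So the left part has length $\theta(|D|+|D'|)$ for some $\theta\in[\frac1{16},\frac{15}{16}]$.

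Apply the inductive assumption to $D$ and the numbers $\theta|D|$, $(1-\theta)|D|$. We get a partition $S,D\setminus S$ with $|S|=\theta|D|+e$, where $|e|\le4M^m$. Then apply it to $D'$ and the numbers $\theta|D'|-e$, $(1-\theta)|D'|+e$, getting a partition $S',D'\setminus S'$. Thus $|S|+|S'|$ differs from $\theta(|D|+|D'|)$ by at most $4M^m$. Each of the four sets has cardinality at least $M^{k-2}/16-8M^{k-4}\ge M^{k-2}/20$. By item (2) for $n=2$, they are $(k-2)$-tiles.

Give $S,S'$ to $T_i$, and give $D\setminus S$, $D'\setminus S'$ to $T_{i+1}$. Each remaining set of the list goes to the $T_i$ for which its interval lies in $[s_{i-1},s_i]$, where $s_0=0$ and $s_n=|T|$. The resulting partition satisfies (1)--(3).
\end{proof}

\section{Constructing controlled asymorphisms}

\begin{proposition}\label{upper}
If $\sum_n1/\varphi(2^n)<\infty$, then any ultra-metric spaces $X,Y$ with $\ent^\sharp=\Ent^\sharp=\aleph_0$ admit a $\varphi$-controlled asymorphism.
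\end{proposition}

\begin{proof}
Replacing $X,Y$ by the spaces of their $\e$-balls, we may assume that $\e=0$. Fix cells in both spaces by Lemma~\ref{cells}.

Put $\varphi(M^{-1})=\varphi(1)$. For $m\in\w$ let $g_m$ be the smallest integer with $M^{g_m}\ge C_0\varphi(M^{m-1})$. Here $C_0$ is so large that
$$\sum_{m\in\w}M^{-g_m}\le M^{-3}.$$
In particular, $3\le g_0\le g_1\le\cdots$. For $k\ge g_0$ let $\mu(k)=\max\{m:m+g_m\le k\}$, and let $m(k)\in\{\mu(k),\mu(k)+1\}$ have the parity of $k$. Then $m(k)\le k-2$, and the numbers $\eta_k=2560M^{m(k)-k+1}$ satisfy
\begin{equation}\label{errors}
\sum_{k\ge g_0}\eta_k\le2560M^2\sum_{m\in\w}\ \sum_{k\ge m+g_m}M^{m-k}\le5120M^2\sum_{m\in\w}M^{-g_m}<\frac12.
\end{equation}

By a {\em $k$-pair} we understand a pair $(A,B)$ of non-empty sets, one in $X$ and the other in $Y$ (in either order), such that
\begin{itemize}
\item $A$ is a $k$-tile;
\item $B$ lies in a $(k+1)$-cell, and its non-empty intersections with $(k-1)$-cells are $(k-1)$-tiles.
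\end{itemize}
Let $k>g_0$. A $k$-pair with $\frac1{16}\le|A|/|B|\le16$ can be split into $(k-1)$-pairs as follows. Let $B_1,\dots,B_n$ be the non-empty intersections of $B$ with $(k-1)$-cells, and put
$$t_i=|B_i|\cdot|A|/|B|\ge M^{k-1}/320.$$
Lemma~\ref{cut} with $m=m(k)$ gives a partition $A_1,\dots,A_n$ of $A$ such that $\big||A_i|-t_i\big|\le8M^{m(k)}\le\eta_kt_i$. Each $(B_i,A_i)$ is a $(k-1)$-pair, and
\begin{equation}\label{drift}
1-\eta_k\le\frac{|A_i|/|B_i|}{|A|/|B|}\le\frac1{1-\eta_k}.
\end{equation}

Fix base points in $X$ and $Y$, and let $D_l\subset X$ and $E_l\subset Y$ be the $l$-cells containing them. By Lemma~\ref{cells}(2), these cells exhaust the spaces. For $l>g_0$ the shells $D_l\setminus D_{l-1}$ and $E_l\setminus E_{l-1}$ are unions of $(l-1)$-cells and have cardinalities in $[M^l/2,4M^l]$. So they form an $l$-pair whose ratio of cardinalities lies in $[\frac18,8]$. Split this pair repeatedly until $g_0$-pairs are reached. This is possible because, by (\ref{errors}) and (\ref{drift}), all ratios stay in $[\frac1{16},16]$.

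Let $\Phi\subset X\times Y$ be the union of $D_{g_0}\times E_{g_0}$ and of the products of the members of all these $g_0$-pairs, with the member in $X$ written first. Then $\Phi$ and $\Phi^{-1}$ carry the members of each pair in the construction onto each other, and likewise the cells $D_l$, $E_l$ for $l\ge g_0$.

Let $Q\subset X$ be an $m$-cell and $k=m+g_m$. We claim that $\Phi(Q)$ lies in a $(k+1)$-cell. If $Q\subset D_k$, then $\Phi(Q)\subset E_k$. Otherwise $Q$ lies in a shell $D_l\setminus D_{l-1}$ with $l>k$. For $k<j\le l$ we have $m(j)\ge m$ and $j-1\ge m$, so splitting a $j$-pair does not divide $Q$. Hence $Q$ lies in a member of a $k$-pair, and $\Phi(Q)$ lies in the other member. This proves the claim.

Finally, given $r$, let $t=V_X(r)$ and take the smallest $m\in\w$ with $M^m\ge t$. Each $r$-ball lies in an $m$-cell, and
$$M^{m+g_m+1}<M^3C_0\,t\varphi(t).$$
By the claim and Lemma~\ref{cells}(3), $\w_\Phi(r)\le s$ whenever $v_Y(s)\ge M^3C_0\,t\varphi(t)$. The same argument applies to $\Phi^{-1}$.
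\end{proof}

\section{An arithmetic obstruction}

In this section $p,q\ge2$ are integers and $\tau=\log p/\log q$ is irrational. We use the following case of Baker's theorem \cite[Theorem 3.1]{Ba}: there are $c_0>0$ and $\kappa\ge1$ such that
\begin{equation}\label{baker}
|a\log p-b\log q|\ge c_0a^{-\kappa}\quad\mbox{for all integers $a\ge1$ and $b$.}
\end{equation}
The idea of studying an extremal ratio of masses comes from the Lipschitz theory of Cantor sets \cite{CP}, \cite{FM}. The counting of words below is in the spirit of the work of Narkiewicz \cite{Na} and Lagarias \cite{La} on ternary digits of powers of two.

\begin{lemma}\label{loss}
Let $(W_i)_{i\in\w}$ be positive integers such that $R_i=W_i/p^i$ is non-increasing and has a limit $R>0$. There are $c>0$ and $N_0$ with the following property. Suppose that $N\ge N_0$ is an integer, $N\le F\le N^2$, and $q^j$ divides $W_i$ whenever $N\le i\le2N$ and $q^j\le p^i/F$. Then
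$$R_N-R_{2N}\ge cN/F.$$
\end{lemma}

\begin{proof}
Denote by $\nu_\ell$ the $\ell$-adic valuation. The numbers $\tau\nu_\ell(q)-\nu_\ell(p)$, indexed by the primes $\ell$, do not all vanish, and their sum with the weights $\log\ell$ is zero. Fix a prime $\ell$ with $\beta=\tau\nu_\ell(q)-\nu_\ell(p)>0$. Put
$$\alpha=\frac1{2\kappa+2},\qquad A=\frac2{\beta\log\ell}.$$
Choose first $z\in(0,1)$ and then $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
z^{-4\eta}(1-z)^{-1}\le\exp\big(\alpha/(2A)\big).
\end{equation}
Let $L=\lfloor F^\alpha\rfloor\le\sqrt N$ and $k=\lceil A\log F\rceil$. Throughout the proof $N$, and hence $F$, is assumed to be sufficiently large.

For $N\le i\le2N$ let $j(i)=\lfloor\log_q(p^i/F)\rfloor\ge0$ and $m_i=W_i/q^{j(i)}$. These are integers, and $0<m_i\le qR_0F$. For $N\le i<2N$ the number
\begin{equation}\label{rec}
e_i=\frac{pW_i-W_{i+1}}{q^{j(i)}}=pm_i-q^{j(i+1)-j(i)}m_{i+1}
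\end{equation}
is a non-negative integer, and
\begin{equation}\label{step}
\frac{e_i}{pqF}\le R_i-R_{i+1}\le\frac{e_i}F.
\end{equation}
We shall show that $\sum_{i\in J}e_i>\eta L$ for each block $J\subset[N,2N)$ of $L$ consecutive integers. There are at least $N/(2L)$ disjoint blocks, so (\ref{step}) will give the lemma with $c=\eta/(2pq)$. Assume to the contrary that $\sum_{i\in J}e_i\le\eta L$.

\smallskip
\noindent{\bf Claim 1.} {\em The numbers $m_i$, $i\in J$, are distinct.}
\smallskip

If $m_i=m_{i'}$ for $i<i'$ in $J$, then $R_i/R_{i'}=p^{i'-i}/q^{j(i')-j(i)}$. By (\ref{baker}) and (\ref{step}),
$$c_0L^{-\kappa}\le\log\frac{R_i}{R_{i'}}\le\frac{R_i-R_{i'}}R\le\frac L{RF}.$$
This is impossible for large $F$, because $L^{\kappa+1}\le\sqrt F$.

To each $i$ with $\{i,\dots,i+k-1\}\subset J$ assign its {\em code}, consisting of the two words $(e_{i+t})_{0\le t<k}$ and $(j(i+t)-j(i))_{1\le t\le k}$.

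\smallskip
\noindent{\bf Claim 2.} {\em Distinct indices have distinct codes.}
\smallskip

If $i,i'$ have the same code, then (\ref{rec}) yields
$$q^\Delta(m_{i+k}-m_{i'+k})=p^k(m_i-m_{i'}),$$
where $\Delta=j(i+k)-j(i)>k\tau-1$. Therefore $\nu_\ell(m_i-m_{i'})\ge\beta k-\nu_\ell(q)$. If $m_i\ne m_{i'}$, this gives $|m_i-m_{i'}|\ge\ell^{\beta k}/q\ge F^2/q>qR_0F$, which is impossible. So $m_i=m_{i'}$, and $i=i'$ by Claim 1.

Now we count the codes. Call an index {\em light} if the first word of its code has sum at most $4\eta k$. These sums, taken over all indices, add up to at most $k\eta L$. So the number of light indices is at least $L-k+1-L/4\ge L/2$.

The number of words in $\w^k$ with sum at most $4\eta k$ does not exceed $z^{-4\eta k}(1-z)^{-k}$, which is $O(F^{\alpha/2})$ by (\ref{eta}). The second word of a code has the form $(\lfloor\xi+t\tau\rfloor)_{1\le t\le k}$ with $\xi\in[0,1)$. Each letter jumps at most once as $\xi$ runs over $[0,1)$, so there are at most $k+1$ such words. By Claim 2, $L/2=O(F^{\alpha/2}\log F)$. This contradicts $L=\lfloor F^\alpha\rfloor$.
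\end{proof}

\begin{proposition}\label{lower}
If there is a $\varphi$-controlled asymorphism $\Phi:p^{<\w}\Ra q^{<\w}$, then $\sum_n1/\varphi(2^n)<\infty$.
\end{proposition}

\begin{proof}
The space of $\e$-balls of $p^{<\w}$ is a rescaled copy of $p^{<\w}$, so we may assume that $\e=0$. Let $C$ be the constant of the control. Choose a map $g:q^{<\w}\to p^{<\w}$ with $g(y)\in\Phi^{-1}(y)$ for all $y$. The fibers of $g$ have bounded cardinality, and for some $i_0$ the image of $g$ meets every ball with $p^{i_0}$ points.

Let $W_i$ be the maximum of $|g^{-1}(D)|$ over all balls $D$ with $p^i$ points. Then $W_{i+1}\le pW_i$, and $W_i\ge p^{i-i_0}$ for $i\ge i_0$. So $R_i=W_i/p^i$ is non-increasing and has a positive limit. If $Cq^j\varphi(q^j)\le p^i$, then $g$ maps each ball with $q^j$ points into a ball with $p^i$ points. In this case each $g^{-1}(D)$ is a disjoint union of balls with $q^j$ points, so $q^j$ divides $W_i$.

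Put $F_N=N+C\varphi(p^{2N})$. By Lemma~\ref{loss}, $R_N-R_{2N}\ge cN/F_N$ for all large $N$ with $F_N\le N^2$. For the other large $N$ we have $N/F_N<1/N$. Summing over $N=2^n$, we get $\sum_n2^n/F_{2^n}<\infty$. In particular, $F_N\le2C\varphi(p^{2N})$ for all large $N=2^n$, and hence
$$\sum_n\frac{2^n}{\varphi(p^{2\cdot2^n})}<\infty.$$
By the Cauchy condensation test, $\sum_n1/\varphi(p^{2n})<\infty$. Since $\varphi$ is monotone, the series $\sum_n1/\varphi(2^n)$ converges too.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{log}}

In Theorem~\ref{main}, the implication $(1)\Ra(2)$ is Proposition~\ref{upper}, the implications $(2)\Ra(3)\Ra(4)$ are trivial, and $(4)\Ra(1)$ is Proposition~\ref{lower}.

For $r\ge1$ an $r$-ball of $p^{<\w}$ has more than $r$ and at most $pr$ points. Hence, if $\varphi(2t)=O(\varphi(t))$, an asymorphism between $2^{<\w}$ and $3^{<\w}$ is $\varphi$-controlled exactly when both oscillations are $O(r\varphi(r))$. For $\varphi(t)=\log t\,(\log\log t)^\gamma$, modified on a bounded interval, the series $\sum_n1/\varphi(2^n)$ converges if and only if $\gamma>1$. This proves Corollary~\ref{log}.

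\section{Proof of Theorem~\ref{scale} and Corollary~\ref{qi}}

The use of intervals of admissible degrees goes back to \cite[Lemma 3]{BZ1}, where it gives a sufficient condition. Here we identify the exact intervals. Observe that
\begin{equation}\label{interval}
a_{n+1}\le d\le b_{n+1}\quad\Longleftrightarrow\quad d\cdot a_n\le K_n\le d\cdot b_n.
\end{equation}
Moreover, these conditions hold if and only if $K_n$ is a sum of $d$ cardinals from $[a_n,b_n]$. For finite $K_n$ this is clear. For infinite $K_n$ one can take all summands equal to $\min\{b_n,K_n\}$.

Let $L_n$ be the set of $r_n$-balls of $X$ for even $n$, and of $Y$ for odd $n$.

\smallskip
1. Assume that $\Phi$ is an $\vec r$-asymorphism. Define $\pi_n:L_n\to L_{n+1}$ by sending a ball to the ball containing its image under $\Phi$ or $\Phi^{-1}$. These maps are surjective, and $\pi_{n+1}\pi_n(B)\supset B$. Call $|\pi_{n-1}^{-1}(B)|$ the degree of $B\in L_n$. For each $B\in L_{n+1}$, the degrees of the elements of $\pi_n^{-1}(B)$ add up to $K_n$. The degrees in $L_1$ lie in $[1,K_1]$. By induction and (\ref{interval}), the degrees in $L_n$ lie in $[a_n,b_n]$. So $a_n\le b_n$.

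\smallskip
2. Conversely, assume that $a_n\le b_n$ for all $n$. Consider rooted trees with the root on level $n$ and all leaves on level $0$. Call such a tree {\em admissible} if each vertex on a level $i+1\ge2$ has exactly $K_i$ descendants on level $i-1$. By induction, each $d\in[a_n,b_n]$ is the degree of the root of an admissible tree of height $n$.

Let $Z_n$ be the set of pairs $(e,d)\in[a_n,b_n]\times[a_{n+1},b_{n+1}]$ such that $K_n$ is a sum of $d$ cardinals from $[a_n,b_n]$, one of which is $e$. Intervals of cardinals are compact in the order topology, and $Z_n$ is closed. Indeed, for finite $K_n$ it is finite. For infinite $K_n$ it is given by the inequalities
$$e\le K_n\le e+(d-1)b_n,$$
where $d-1=d$ for infinite $d$. The second inequality defines an upper set, and upper sets are closed in a product of two well-ordered spaces.

Every $d\in[a_{n+1},b_{n+1}]$ is the second coordinate of a pair in $Z_n$. By compactness there is a sequence $(d_n)_{n\ge1}$ with $(d_n,d_{n+1})\in Z_n$ for all $n$. So we can build admissible trees $T_1\subset T_2\subset\cdots$, where the root of $T_n$ has degree $d_n$ and is a child of the root of $T_{n+1}$. Their union $T$ is a tower in the sense of \cite{BZ1}.

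The even levels of $T$ form a homogeneous tower with the degrees $K_1,K_3,\dots$, and so do the balls in $L_0,L_2,\dots$. Homogeneous towers with equal degrees are isomorphic \cite[Corollary 2]{BZ1}. The same applies to the odd levels. Thus we can identify the $n$-th level of $T$ with $L_n$ so that passing two levels up is the inclusion of balls.

Let $\Phi$ consist of all $(x,y)$ such that $B_{r_0}(x)$ is a child of $B_{r_1}(y)$ in $T$. Both $\Phi$ and $\Phi^{-1}$ are surjective. Each ball in $L_n$ is mapped by $\Phi$ or $\Phi^{-1}$ into the vertex of $L_{n+1}$ above it. Hence $\Phi$ is an $\vec r$-asymorphism.

\smallskip
3. Let all $K_n$ be infinite. Then $[a_2,b_2]=[1,K_1]$. For $n\ge2$, provided $a_n\le K_n$, we get $b_{n+1}=K_n$, while $a_{n+1}=K_n$ if $K_n>K_{n-1}$ and $a_{n+1}=1$ otherwise. The recursion fails exactly when $a_{n+1}>K_{n+1}$ for some $n$, that is, when $K_{n-1}<K_n>K_{n+1}$. Theorem~\ref{scale} is proved.

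\smallskip
4. Two spaces are quasi-isometric if and only if they admit an asymorphism with both oscillations $O(r)$. This is the same as an $\vec r$-asymorphism for a geometric scale, whose ratio $\lambda$ can be taken arbitrarily large. The first part of Corollary~\ref{qi} follows.

Under the additional assumption, the $K_n$ are bounded by an integer when $\lambda$ is large. If $a_n\le b_n$ for all $n$, then the ratios $b_n/a_n$ take finitely many values and do not increase. So they are eventually constant, which forces $a_nb_{n+1}=K_n=b_na_{n+1}$ for large $n$. Put $d_n=a_n$ for even $n$ and $d_n=b_n$ for odd $n$.

Conversely, suppose that $K_n=d_nd_{n+1}$ for large $n$. After deleting an even number of initial terms of the scale, this holds for all $n$. Then $d_n\in[a_n,b_n]$ by (\ref{interval}) and induction, and Theorem~\ref{scale} gives a quasi-isometry.

\section{Proof of Theorem~\ref{wild}}

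Both relations are analytic, since being a (bijective) asymorphism is a Borel condition on a subset of $2^{<\w}\times2^{<\w}$.

Consider trees consisting of pairs $(u,s)\in2^k\times\w^k$, $k\in\w$. A non-empty tree $T$ is {\em normal} if $(u,s)\in T$ implies $(u,t)\in T$ for every $t\ge s$, the order being coordinatewise. Put
$$A(T)=\{x\in2^\w:\exists\xi\in\w^\w\ \forall k\ \ (x|k,\xi|k)\in T\}.$$
Write $S\equiv T$ if there is $\alpha\in\w^\w$ such that the map $(u,s)\mapsto(u,s+\alpha|k)$, where $k=|s|$, sends $S$ into $T$ and $T$ into $S$. We use the following theorem of \cite[\S5]{FLR}, which is based on \cite{LR}.

\smallskip
{\em For every analytic equivalence relation $E$ on a Polish space there is a Borel map $z\mapsto T_z$ into normal trees such that $T_z\equiv T_{z'}$ if $zEz'$, and $A(T_z)\ne A(T_{z'})$ otherwise.}
\smallskip

It therefore suffices to find a continuous map $T\mapsto X_T\subset2^{<\w}$ satisfying Claims 3 and 4 below.

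For a binary word $u$ let $e(u)=c(u)^2-1$, where $c(u)$ is the integer with binary expansion $1u$. Then $e(\emptyset)=0$ and
\begin{equation}\label{sep}
|e(u)-e(u')|>|u|\quad\mbox{whenever $u\ne u'$.}
\end{equation}
For a pair $(u,s)$ of length $k$ define an increasing map $\iota_{u,s}:\{n\in\w:n<e(u)\}\to\w$ by
$$\iota_{u,s}(n)=n+s_0+\dots+s_{i-1}\quad\mbox{if }e(u|(i-1))\le n<e(u|i),\ \ 1\le i\le k.$$
Its range $I(u,s)$ consists of $k$ blocks of consecutive integers. Let $Q(u,s)\subset2^{<\w}$ be the set of the $2^{e(u)}$ sequences supported in $I(u,s)$.

Fix an injective map $(u,s,l)\mapsto N(u,s,l)\in\w$, where $l\in\w$, such that $N(u,s,l)$ exceeds all elements of $I(u,s)$. The {\em cluster} with index $(u,s,l)$ is the translate of $Q(u,s)$ by the unit vector with number $N(u,s,l)$. Points of distinct clusters with numbers $N<N'$ lie at distance $2^{N'}$. Let $X_T$ be the union of the clusters with $(u,s)\in T$ and $l\in\w$. The map $T\mapsto X_T$ is continuous. Each $X_T$ has bounded geometry and contains arbitrarily isolated points, so $\Ent^\sharp(X_T)=\aleph_0$ and $\ent^\sharp(X_T)=2$.

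\smallskip
\noindent{\bf Claim 3.} {\em If $S\equiv T$, then there is a bijective asymorphism $X_S\to X_T$.}
\smallskip

Adding $\alpha$ gives injections between $S\times\w$ and $T\times\w$ in both directions. The Cantor--Bernstein construction yields a bijection that sends each $(u,s,l)$ to some $(u,s',l)$ with $s'=s\pm\alpha|k$. Map the corresponding clusters onto each other by moving the coordinate $\iota_{u,s}(n)$ to $\iota_{u,s'}(n)$.

If $j=\iota_{u,s}(n)$ lies in the $i$-th block, then $i\le n+1\le j+1$. So a distance $2^j$ inside a cluster becomes at most $2^{j+\alpha_0+\dots+\alpha_j}$. For each $r$, only finitely many pairs of points in distinct clusters lie at distance at most $r$. Hence the bijection has finite oscillation, and by symmetry so does its inverse.

\smallskip
\noindent{\bf Claim 4.} {\em If there is an asymorphism $\Phi:X_S\Ra X_T$, then $A(S)=A(T)$.}
\smallskip

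Take $c\in\IN$ such that all sets $\Phi(x)$ and $\Phi^{-1}(y)$ have at most $2^c$ points. Let $x\in A(S)$, with a witness $\xi$. Fix $k>c$, and then $j\in\w$ with $2^j\ge\w_\Phi\big(\diam Q(x|k,\xi|k)\big)$. All but finitely many clusters $P$ with index $(x|k,\xi|k,l)$ have the following properties:
\begin{itemize}
\item $\dist(P,X_S\setminus P)>\w_{\Phi^{-1}}(2^{j+1})$;
\item $\Phi(P)$ misses all clusters with numbers at most $j+1$.
\end{itemize}
Take such a $P$ and a point $y\in\Phi(P)$. Then $\Phi(P)\subset B_{2^j}(y)$ and $\Phi^{-1}(B_{2^{j+1}}(y))\subset P$. Consequently,
$$P':=\Phi(P)=B_{2^j}(y)=B_{2^{j+1}}(y)\quad\mbox{and}\quad\Phi^{-1}(P')=P.$$
This ball lies in the cluster of $y$, and the equality of the two balls shows that $j+1$ is in no block of that cluster. So $P'$ is obtained by varying the coordinates in an initial sequence of whole blocks. As $T$ is a tree, $P'$ is a translate of $Q(u',s')$ for some $(u',s')\in T$. Comparing the cardinalities of $P$ and $P'$ gives $|e(u')-e(x|k)|\le c$. By (\ref{sep}), $u'=x|k$.

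Now let $c<i\le k$. The cluster $P$ contains a translate $P_i$ of $Q(x|i,\xi|i)$. By (\ref{sep}),
$$|\Phi(P_i)|\ge2^{e(x|i)-c}>2^{e(x|(i-1))}.$$
Hence two points of $\Phi(P_i)\subset P'$ differ in a coordinate outside the first $i-1$ blocks, and so
$$2^{s'_0+\dots+s'_{i-1}}\le\diam\Phi(P_i)\le\w_\Phi\big(\diam Q(x|i,\xi|i)\big).$$
The right-hand side does not depend on $k$. Therefore there is $\beta\in\w^\w$ such that $s'\le\beta|k$ for every $k>c$. By normality, $(x|k,\beta|k)\in T$ for all such $k$, that is, $x\in A(T)$. The reverse inclusion follows by symmetry. This proves Claim 4 and Theorem~\ref{wild}.

\section{Some Open Problems}

Theorem~\ref{main} is exact for the whole class of spaces and for the pairs $p^{<\w},q^{<\w}$ considered there. For an arbitrary homogeneous pair, Theorem~\ref{scale} is exact for each scale. However, passing from oscillations to a scale and back replaces them by threefold compositions.

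\begin{problem}
Given two homogeneous proper ultra-metric spaces, describe all functions $\varphi$ for which they admit a $\varphi$-controlled asymorphism.
\end{problem}

By \cite{BR}, equal sharp entropies determine the coarse type. By Theorem~\ref{wild}, the pair $(2,\aleph_0)$ already carries the maximal complexity.

\begin{problem}
Is the coarse equivalence complete analytic on the countable ultra-metric spaces with $\ent^\sharp=\aleph_0$ and $\Ent^\sharp=\aleph_1$?
\end{problem}

\end{document}
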